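\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{\textbf{Pure Gibbs states of the Ising model on a Cayley tree without
cluster expansions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gandolfo, Ruiz and Shlosman that
sparse sets of frustrated bonds on a Cayley tree generate extremal Ising
states at low temperature. It consists of one induction and one symmetry
argument, and gives an explicit temperature range.
\end{abstract}

\section{Introduction}

This note is about the low-temperature phases of the n.n.\ Ising ferromagnet
on the Cayley tree $\mathcal{T}^{k}$. There are uncountably many of them, as
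shown by the interface states of Higuchi \cite{H} and of Bleher and
Ganikhodzhaev \cite{BG}. Gandolfo, Ruiz and Shlosman \cite{GRS} found a wide
family of further states, in which the frustrated bonds can occur all over
the tree. Their theorem says that every configuration with few enough
frustrated bonds at each site generates an extremal Gibbs state, below a
temperature that depends only on $k$ and on the coupling.

The argument of \cite{GRS} introduces contours, estimates their energy and
their number, and then appeals to cluster expansions. The last step was
carried out in full, and for more general spin models, by Coquille,
K\"{u}lske and Le Ny \cite{CKL}. They check a convergence criterion for the
polymer expansion, obtain the infinite-volume limit through Fourier
transforms, and deduce extremality from cutsets and the decorrelation of
polymer events. The same route is followed on hyperbolic lattices in
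\cite{DCL}. Some special inhomogeneous states were treated differently in
\cite{RR}, by solving the tree recursion and applying the extremality
criterion of \cite{MSW}.

Our proof needs no contours, no expansion and no fixed point of the
recursion. An induction shows that a spin is unlikely to differ from the
boundary configuration, whatever happens outside its own branch. So two
independent samples rarely disagree along a long path. Exchanging the two
samples where they disagree then gives a single inequality, which contains
both the existence of the limit and its extremality.

The tools are known ones. The recursion for partition functions on a tree is
classical, see \cite[Chapter 12]{G}. The exchange is the idea behind van den
Berg's uniqueness theorem \cite{B}. For its use in bounding covariances,
including those of the low-temperature $(+)$ phase on $\mathbb{Z}^{2}$, see
\cite[Section 7]{GHM}. Our contribution is the observation that a crude bound
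on the recursion is enough to run this argument for all the states of
\cite{GRS} at once.

\section{The ground state configurations}

Let $\mathcal{T}^{k}=(V,E)$, $k\geq2$, be the tree with all degrees equal to
$k+1$. Fix a root $0$, and write $V_{n}$ for the ball of radius $n$ around
it. The \textit{children} of a site are its neighbors farther from the root.
The \textit{branch} $\mathcal{T}_{x}$ consists of $x$ and all its
descendants. The formal Hamiltonian is
\[
H(\sigma)=-J\sum_{xy\in E}\sigma_{x}\sigma_{y},\qquad
\sigma\in\{-1,+1\}^{V},\quad J>0.
\]

Given $D\subset E$, let $\sigma^{D+}$ and $\sigma^{D-}$ be the two
configurations in which the spins at the ends of a bond differ exactly when
the bond is in $D$. The sign indicates the spin at the root. Let $d_{D}$ be
the largest number of bonds of $D$ meeting at a site. The hypothesis of
\cite{GRS} is
\begin{equation}
d_{D}<(k-1)/2. \label{sparse}
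\end{equation}
It means that $k-2d_{D}\geq2$. Every site has at least $k$ children, so
(\ref{sparse}) implies the following condition, which is all we shall use:
\begin{equation}
\begin{array}{l}
\text{among the bonds from any site to its children, those}\\
\text{outside }D\text{ outnumber those in }D\text{ by at least two.}
\end{array}
\label{margin}
\end{equation}

Write $\sigma_{C}$ for $\sigma$ with the spins in $C$ reversed. Recall that
$\sigma$ is a \textit{ground state} if $H(\sigma_{C})-H(\sigma)\geq0$ for all
finite $C$. It is \textit{stable} if, for each $M$, the number of finite
connected sets $C\ni v$ with $H(\sigma_{C})-H(\sigma)<M$ has a bound
independent of $v$. The next statement, due to \cite{GRS} under
(\ref{sparse}), is included for completeness. The proof of the main theorem
does not use it.

\begin{theorem}
\label{ground}If $D$ satisfies (\ref{margin}), then $\sigma^{D+}$ and
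$\sigma^{D-}$ are stable ground states.
\end{theorem}

\section{The low-T Gibbs states}

For a finite $\Lambda\subset V$, let $\mu_{\Lambda}^{D\pm}$ be the Gibbs
distribution in $\Lambda$ at temperature $T$ with boundary condition
$\sigma^{D\pm}$. We regard it as a measure on $\{-1,+1\}^{V}$, carried by the
configurations equal to $\sigma^{D\pm}$ outside $\Lambda$. Here is the main
theorem of \cite{GRS}, in an explicit form.

\begin{theorem}
\label{main}Let
\[
0<T<T_{k}=\frac{2J}{\ln(4k+4)},
\]
and let $D$ satisfy (\ref{sparse}), or just (\ref{margin}). Then the weak
limits $\mu^{D\pm}=\lim_{\Lambda\uparrow V}\mu_{\Lambda}^{D\pm}$ exist and
are extremal Gibbs states. Moreover,
\begin{equation}
\mu^{D\pm}\left(\sigma_{x}\neq\sigma_{x}^{D\pm}\right)\leq2e^{-2J/T}
\quad\text{for all }x\in V. \label{close}
\end{equation}
\end{theorem}

\section{Examples and comments}

\begin{enumerate}
\item The empty set $D$ gives the $(+)$ and $(-)$ phases. The dimer coverings
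($d_{D}=1$, $k\geq4$) and the coverings by doubly infinite paths ($d_{D}=2$,
$k\geq6$) considered in \cite{GRS} satisfy (\ref{sparse}). For instance, the
dimer states on $\mathcal{T}^{4}$ are pure for all $T<2J/\ln20$. We do not
claim that this value is optimal.

\item Condition (\ref{margin}) is strictly weaker than (\ref{sparse}). Take
$k=4$, and let $D$ contain exactly one bond from every site to a child. This
covers the tree by disjoint rays. Here $d_{D}=2$, so (\ref{sparse}) fails,
while (\ref{margin}) holds.

\item The right side of (\ref{close}) is less than $1/2$. Hence
$\sigma_{x}^{D\pm}$ is the sign of the magnetization of $\mu^{D\pm}$ at $x$,
and the states in Theorem \ref{main} are all different.

\item The margin of two in (\ref{margin}) produces two factors $e^{-2J/T}$ at
each site. One of them pays for the bond to the parent, whatever its state.
The other is the small parameter of the proof.
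\end{enumerate}

\section{The proofs}

Let $\eta$ be one of $\sigma^{D\pm}$, and let $\mu_{\Lambda}$ be the
corresponding finite-volume distribution. Put $q=e^{-2J/T}$. The assumption
$T<T_{k}$ reads
\[
4(k+1)q<1.
\]
As in \cite{GRS}, call a site $x$ \textit{incorrect} if
$\sigma_{x}\neq\eta_{x}$, and let $I\subset\Lambda$ be the set of such sites.
The energy of a bond $xy$ differs from its energy in $\eta$ only if exactly
one of its ends is in $I$, and then the difference is $2J\eta_{x}\eta_{y}$.
So the probability of $I$ is proportional to its \textit{weight}
\[
\prod_{xy\in E:\ x\in I,\ y\notin I}w_{xy},\qquad\text{where }
w_{xy}=\left\{
\begin{array}{ll}
q & \text{if }xy\notin D,\\
1/q & \text{if }xy\in D.
\end{array}
\right.
\]

\begin{lemma}
\label{rare}For all finite $\Lambda,S\subset V$ we have
$\mu_{\Lambda}(S\subset I)\leq(2q)^{|S|}$.
\end{lemma}

\begin{proof}
Let $Z_{x}^{1}$ and $Z_{x}^{0}$ be the total weights of the subsets of
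$\Lambda\cap\mathcal{T}_{x}$ that do and do not contain $x$, counting only
the bonds inside $\mathcal{T}_{x}$. We show that
$r_{x}=Z_{x}^{1}/Z_{x}^{0}\leq2q^{2}$, by induction towards the root. If
$x\notin\Lambda$, then $r_{x}=0$. Let $x\in\Lambda$, and suppose that every
child $y$ of $x$ has $r_{y}\leq2q^{2}$, so that $r_{y}\leq2q\,w_{xy}$. Taking
products over these children, we get
\[
r_{x}=\prod_{y}\frac{w_{xy}Z_{y}^{0}+Z_{y}^{1}}{Z_{y}^{0}+w_{xy}Z_{y}^{1}}
\leq\prod_{y}(w_{xy}+r_{y})\leq(1+2q)^{k+1}\prod_{y}w_{xy}\leq2q^{2},
\]
because $(1+2q)^{k+1}\leq e^{1/2}<2$, and $\prod_{y}w_{xy}\leq q^{2}$ by
(\ref{margin}).

At most one bond joins $\mathcal{T}_{x}$ to the rest of the tree, and it
multiplies the odds $r_{x}$ by $q$ or $1/q$. Hence, given all the spins
outside $\mathcal{T}_{x}$, the site $x$ is incorrect with probability at most
$r_{x}/q\leq2q$. If $x$ is a site of $S$ farthest from the root, then
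$S\setminus\{x\}$ lies outside $\mathcal{T}_{x}$. Thus
$\mu_{\Lambda}(S\subset I)\leq2q\,\mu_{\Lambda}(S\setminus\{x\}\subset I)$,
and we iterate.
\end{proof}

\begin{lemma}
\label{swap}Let $m<n$, and let $\Lambda,\Lambda^{\prime}$ be finite sets
containing $V_{n}$. If the event $A$ depends only on the spins in $V_{m}$,
and the event $B$ only on the spins outside $V_{n}$, then
\begin{equation}
\left\vert\mu_{\Lambda}(A\cap B)-\mu_{\Lambda^{\prime}}(A)\,\mu_{\Lambda}(B)
\right\vert\leq(k+1)^{n}(4q)^{n-m}. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
Draw $\sigma$ from $\mu_{\Lambda}$ and $\sigma^{\prime}$ from
$\mu_{\Lambda^{\prime}}$, independently. The difference in (\ref{key}) is the
expectation of
\[
F=\left[\mathbf{1}_{A}(\sigma)-\mathbf{1}_{A}(\sigma^{\prime})\right]
\mathbf{1}_{B}(\sigma).
\]
Let $C$ be the union of those connected components of
$\{x:\sigma_{x}\neq\sigma_{x}^{\prime}\}$ that meet $V_{m}$.

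On the event $C\subset V_{n}$, exchange the values of $\sigma$ and
$\sigma^{\prime}$ on $C$. This respects both boundary conditions and does not
change $C$, so it is an involution of that event. It also preserves
probabilities, since it preserves
$\sigma_{x}\sigma_{y}+\sigma_{x}^{\prime}\sigma_{y}^{\prime}$ for every bond
$xy$. Indeed, only the case $x\in C$, $y\notin C$ needs checking, and there
$\sigma_{y}=\sigma_{y}^{\prime}$. Finally, the two samples agree on
$V_{m}\setminus C$, so the involution exchanges them on all of $V_{m}$, while
changing nothing outside $V_{n}$. It therefore reverses the sign of $F$, and
the event $C\subset V_{n}$ contributes zero to the expectation. As
$|F|\leq1$, it remains to bound the probability that $C\not\subset V_{n}$.

In that case the samples disagree along a path $\pi$ of $n-m$ sites, one at
each distance $m+1,\ldots,n$ from the root. Such a path is determined by its
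last site, so there are at most $(k+1)^{n}$ of them. At each site of $\pi$
one of the two samples is incorrect. By Lemma \ref{rare}, for a given $\pi$
this has probability at most
\[
\sum_{S\subset\pi}\mu_{\Lambda}(S\subset I)\,
\mu_{\Lambda^{\prime}}(\pi\setminus S\subset I)\leq2^{n-m}(2q)^{n-m}.
\]
Summing over $\pi$ gives (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $m$ the right side of (\ref{key}) tends to zero as
$n\rightarrow\infty$, because $4(k+1)q<1$.

Take for $B$ the whole space. Then (\ref{key}) says that $\mu_{\Lambda}(A)$
is Cauchy as $\Lambda\uparrow V$, for every local event $A$. So
$\mu_{\Lambda}$ converges weakly to a measure $\mu$. Being a limit of
finite-volume Gibbs distributions of a n.n.\ interaction, $\mu$ is a Gibbs
state. Lemma \ref{rare} with $S=\{x\}$ gives (\ref{close}).

Now let $\Lambda=\Lambda^{\prime}\uparrow V$ in (\ref{key}). We obtain
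\[
|\mu(A\cap B)-\mu(A)\mu(B)|\leq(k+1)^{n}(4q)^{n-m}
\]
for all local events $B$ depending on the spins outside $V_{n}$, and then, by
approximation, for all events depending on those spins. If $B$ is a tail
event, we may let $n\rightarrow\infty$. So $B$ is independent of every local
event, hence of itself, and $\mu(B)\in\{0,1\}$. A Gibbs state is extremal if
and only if it is trivial on tail events \cite[Theorem 7.7]{G}, so $\mu$ is
extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
Let $C$ be finite, nonempty and connected. By (\ref{margin}), the sum of
$\eta_{x}\eta_{y}$ over the bonds from the sites of $C$ to their children is
at least $2|C|$. To obtain the bonds leaving $C$, remove the $|C|-1$ bonds
inside $C$ and add the bond from $C$ towards the root, if there is one. This
lowers the sum by at most $|C|$, so $H(\eta_{C})-H(\eta)\geq2J|C|$. Excess
energies add over connected components, so $\eta$ is a ground state. A
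connected $C\ni v$ with excess energy less than $M$ lies in the ball of
radius $M/(2J)$ around $v$, whose size does not depend on $v$. So $\eta$ is
stable.
\end{proof}

\begin{thebibliography}{MSW}

\bibitem[B]{B}J. van den Berg, A uniqueness condition for Gibbs measures,
with application to the 2-dimensional Ising antiferromagnet. Comm. Math.
Phys. 152 (1993), 161--166.

\bibitem[BG]{BG}P. M. Bleher, N. N. Ganikhodzhaev, Pure phases of the Ising
model on Bethe lattices. Theory Probab. Appl. 35 (1990), 216--227.

\bibitem[CKL]{CKL}L. Coquille, C. K\"{u}lske, A. Le Ny, Extremal
inhomogeneous Gibbs states for SOS-models and finite-spin models on trees. J.
Stat. Phys. 190 (2023); arXiv:2207.10206.

\bibitem[DCL]{DCL}M. D'Achille, L. Coquille, A. Le Ny, Extremal Ising Gibbs
states on Lobachevsky lattices. arXiv:2504.19553.

\bibitem[G]{G}H.-O. Georgii, Gibbs Measures and Phase Transitions, 2nd ed. De
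Gruyter, Berlin, 2011.

\bibitem[GHM]{GHM}H.-O. Georgii, O. H\"{a}ggstr\"{o}m, C. Maes, The random
geometry of equilibrium phases. In: Phase Transitions and Critical Phenomena,
Vol. 18, Academic Press, 2001; arXiv:math/9905031.

\bibitem[GRS]{GRS}D. Gandolfo, J. Ruiz, S. Shlosman, A manifold of pure Gibbs
states of the Ising model on a Cayley tree. J. Stat. Phys. 148 (2012),
999--1005; arXiv:1207.0983.

\bibitem[H]{H}Y. Higuchi, Remarks on the limiting Gibbs states on a
$(d+1)$-tree. Publ. Res. Inst. Math. Sci. 13 (1977), 335--348.

\bibitem[MSW]{MSW}F. Martinelli, A. Sinclair, D. Weitz, Glauber dynamics on
trees: boundary conditions and mixing time. Comm. Math. Phys. 250 (2004),
301--334.

\bibitem[RR]{RR}M. M. Rakhmatullaev, U. A. Rozikov, Ising model on Cayley
trees: a new class of Gibbs measures and their comparison with known ones.
arXiv:1705.05184.

\end{thebibliography}
\end{document}
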